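\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}

\begin{document}

\begin{abstract}
Quantum systems that lie between integrability and chaos are expected to have multifractal eigenfunctions. Keating and Uebersch\"ar confirmed this for the arithmetic \v{S}eba billiard by computing its semiclassical fractal exponents in the strong coupling regime.

We give a short proof of their theorem. The main estimate, originally obtained by sorting the Laplace eigenvalues according to their multiplicity, follows from one interchange of summation once the eigenvalues with a close neighbour have been discarded.

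The same argument covers weak coupling and narrows the range of the constant left undetermined in the scaling law.
\end{abstract}

\title[A short proof of the multifractal scaling law]{A short proof of the multifractal scaling law\\ for a singular quantum billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The quantum ergodicity theorem \cite{Sn74,Z87,CdV85} says that almost all eigenfunctions of a classically ergodic system equidistribute in phase space. A standard model for the transition between integrability and chaos is \v{S}eba's billiard \cite{Se90}, a rectangle or flat torus carrying a point scatterer. On the square torus, almost all of the eigenfunctions affected by the scatterer still equidistribute \cite{RU12,KU14}, although sparse subsequences can localize \cite{KLR}.

Physicists predict a finer property of such intermediate systems, called multifractality: the moments of an eigenfunction should obey power laws that no single exponent describes (see \cite{BHK19} and its references). Keating and Uebersch\"ar \cite{KeU21} proved a law of this kind for the square torus. Their work is surveyed in \cite{U23}, and they have since treated star graphs \cite{KeU22} and the thermodynamic limit \cite{KeU26}. We know of no proof of their theorem other than the original one.

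The difficulty is to bound
\begin{equation}\label{S}
S(m,s)=\sum_{n\neq m}\frac{r_2(n)}{|n-m|^{s}}
\end{equation}
for almost all sums of two squares $m$, where $r_2(n)$ counts the lattice points on the circle of radius $\sqrt n$. The obstacle is that $r_2(n)$ may be abnormally large for some $n$ near $m$. In \cite[Section 4]{KeU21} the sum is cut into three ranges according to the size of $r_2(n)$. Two of them are subdivided dyadically, and each of these two has its own procedure for deleting bad $m$. The argument uses the second moment of $r_2$ and counting estimates at all scales from \cite{KU14}. It requires $s>2$, so the $L^2$-norm ($s=2$) is treated separately.

In this paper we first discard those $m$ that have a close neighbour, and only then average over $m$. The points that remain are well spaced, so the total weight they give to any one $n$ is at most a convergent series $2\sum_k k^{-s}$, scaled by the spacing. The multiplicities then enter only through $\sum_{n\leq x}r_2(n)\ll x$. This step, \eqref{spaced}--\eqref{mean} below, replaces the whole decomposition and works for every $s>1$.

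The definitions, and the plan of comparing each moment with its nearest circle, are those of \cite{KeU21}. The closest precursor of our averaging is the first deletion procedure there, which removes more neighbours of $n$ the larger $r_2(n)$ is. That close neighbours are rare, by a sieve bound of Rieger, and the normal order of $\log r_2$ are both in Kurlberg--Uebersch\"ar \cite{KU14}; we include the short proofs. Related sums are bounded along sparse sequences in \cite{KLR} using Henriot's correlation estimates, which we do not need. Apart from Mertens' theorem, we quote only the four classical estimates in section \ref{sec-squares}. The ground state theorem of \cite{KeU21} is an independent matter and is not discussed here.

\section{Background and statement of the results}

\subsection{Formulation of the problem}
The distinct Laplace eigenvalues on $\R^2/2\pi\Z^2$ form the set
$$\cN=\{0=n_0<n_1<n_2<\cdots\}$$
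of sums of two squares, and $n\in\cN$ has multiplicity $r_2(n)$. A point scatterer creates a sequence $\Lambda=\{\lambda_j\}_{j\geq0}$ of new eigenvalues with
\begin{equation}\label{interlace}
\lambda_0<n_0<\lambda_1<n_1<\lambda_2<\cdots.
\end{equation}
The corresponding eigenfunctions are Green's functions (see \cite{RU12}). Their squared Fourier coefficients give the probability measures
$$\mu_\lambda(\xi)=\frac{(|\xi|^2-\lambda)^{-2}}{\zeta_\lambda(2)},\quad \xi\in\Z^2,
\qquad\text{where}\quad
\zeta_\lambda(s)=\sum_{n\in\cN}\frac{r_2(n)}{|n-\lambda|^{s}}.$$
In what follows $\Lambda$ may be any sequence satisfying \eqref{interlace}. A subset of $\cN$ or of $\Lambda$ has \emph{full density} if the proportion of elements up to $x$ that it contains tends to $1$.

Let $\tilde n_j$ be the element of $\cN$ nearest to $\lambda_j$ (the smaller one in case of a tie), and put
$$\Delta_j=|\lambda_j-\tilde n_j|,\qquad
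\ave{\Delta_j}_x=\frac{1}{\#\{k\mid\lambda_k\leq x\}}\sum_{\lambda_k\leq x}\Delta_k.$$
For $q>\frac12$ the $\ell^\infty$-normalized moment is
\begin{equation}\label{mq}
m_q(\lambda_j)=\Delta_j^{2q}\zeta_{\lambda_j}(2q)
=r_2(\tilde n_j)+\Delta_j^{2q}\sum_{n\neq\tilde n_j}\frac{r_2(n)}{|n-\lambda_j|^{2q}}.
\end{equation}

\begin{defn}
The {\bf general entropy} and, for $q\neq1$, the {\bf R\'enyi entropy} are
$$h_q(\lambda)=\log m_q(\lambda),\qquad
H_q(\lambda)=\frac{1}{1-q}\log\sum_{\xi\in\Z^2}\mu_\lambda(\xi)^q=\frac{qh_1(\lambda)-h_q(\lambda)}{q-1}.$$
Given a scaling parameter $N=N(\lambda)$, the {\bf fractal exponents} of an infinite subsequence $\Lambda'\subset\Lambda$ are
$$d_q(\Lambda')=\limsup_{\Lambda'\ni\lambda\to\infty}\frac{h_q(\lambda)}{\log N},\qquad
D_q(\Lambda')=\limsup_{\Lambda'\ni\lambda\to\infty}\frac{H_q(\lambda)}{\log N}.$$
\end{defn}

The choice of $N$ depends on the coupling regime. Throughout we write
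$$\kappa=\tfrac12\log2.$$

\subsection{A first case: weak coupling}
Weak coupling means $\ave{\Delta_j}_x=O((\log x)^{-1/2})$, and here one takes $N=(\log\tilde n_j)^\kappa$. The following is \cite[Theorem 2.2]{KeU21}.

\begin{thm}[A simple scaling law]\label{simple_thm}
In the weak coupling regime, $\Lambda$ has a subsequence $\Lambda'$ of full density with $d_q(\Lambda')=D_q(\Lambda')=1$ for all $q>\frac12$, $q\neq1$.
\end{thm}

\subsection{The multifractal regime: strong coupling}
Now suppose that
\begin{equation}\label{strong}
\ave{\Delta_j}_x=(\log x)^{\alpha+o(1)}.
\end{equation}
For $G>0$, the tail of the zeta function and its mean are
$$\tau_q(t,G)=\sum_{|n-t|\geq G}\frac{r_2(n)}{|n-t|^{2q}},\qquad
\ave{\tau_q}_\lambda=\frac1\lambda\int_\lambda^{2\lambda}\tau_q(t,G)\,dt.$$

\begin{defn}
The {\bf scaling parameter} is the area $N=2\pi G$ of the annulus $||\xi|^2-\lambda|\leq G$, where $G=G(\lambda,q)$ solves
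\begin{equation}\label{G}
\ave{\Delta_j}_\lambda^{2q}\ave{\tau_q}_\lambda=1.
\end{equation}
\end{defn}

Its size is given by the next proposition, proved in section \ref{sec-scaling}.

\begin{prop}\label{scaling}
Let $q>1$ and assume \eqref{strong} with $\alpha>0$. Equation \eqref{G} is solvable for large $\lambda$, and for any choice of solution
$$\log N\sim\frac{2q\alpha}{2q-1}\log\log\lambda,\qquad\lambda\to\infty.$$
\end{prop}

We can now state the main theorem, which is proved in section \ref{sec-proofs}.

\begin{thm}[A multifractal scaling law]\label{multi_thm}
Assume \eqref{strong} with $0<\alpha<\frac12$. There are a subsequence $\Lambda'\subset\Lambda$ of full density and a constant $c$ with
\begin{equation}\label{c}
\tfrac12\log2\leq c\leq\max\{\tfrac12\log2,\;2\alpha-\tfrac12\}
\end{equation}
such that, for every $q>1$ with $q\geq(1-\log2)/(2-4\alpha)$,
\begin{align}
d_q(\Lambda')&=\frac{1}{2\alpha}\left(1-\frac{1}{2q}\right)\log2,\label{dq}\\
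D_q(\Lambda')&=\frac{1}{2\alpha}\left(1-\frac{1}{2q}\right)\frac{2cq-\log2}{q-1}.\label{Dq}
\end{align}
The right-hand sides are rational in $q$, and so continue meromorphically to $\C$.
\end{thm}

\begin{remark}
This contains \cite[Theorem 2.6]{KeU21}, where $\frac14<\alpha<\frac12$, $q\leq(2-4\alpha)^{-1}$ and $c\in[\frac12\log2,1]$. The upper limit on $q$ there comes from the further requirement $G/\sqrt{\log\lambda}\to\infty$. By Proposition \ref{scaling} this requirement holds below that limit and fails above it. It plays no part in computing the exponents, so we do not impose it.
\end{remark}

\begin{remark}
For $\alpha\leq\frac14(1+\log2)=0.423\ldots$, \eqref{c} gives $c=\frac12\log2$. Hence $D_q=d_q$, which is the form of the law quoted in \cite{U23}.
\end{remark}

\section{Background on sums of two squares}\label{sec-squares}

Write $\cN(x)=\cN\cap[0,x]$. We use Gauss's estimate
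\begin{equation}\label{gauss}
\sum_{0\leq n\leq x}r_2(n)=\pi x+O(1+\sqrt x),\qquad x\geq0,
\end{equation}
Landau's theorem \cite{La08} that, for some constant $B>0$,
\begin{equation}\label{landau}
\#\cN(x)\sim Bx/\sqrt{\log x},
\end{equation}
and Rieger's sieve bound \cite{Ri65}: uniformly for $x\geq2$ and $1\leq h\leq x$,
\begin{equation}\label{rieger}
\#\{n\in\cN(x)\mid n+h\in\cN\}\ll\frac{x}{\log x}\prod_{\substack{p\mid h\\ p\equiv3\ (4)}}\left(1+\frac1p\right).
\end{equation}
These three also underlie the proof in \cite{KeU21}. For the normal order of $\log r_2$, which is quoted there, we use the elementary bound \cite[Corollary 2.15]{MV07}
\begin{equation}\label{mult}
\sum_{1\leq n\leq x}f(n)\ll\frac{x}{\log x}\exp\Big(\sum_{p\leq x}\frac{f(p)}{p}\Big),\qquad x\geq2,
\end{equation}
valid for every multiplicative $f$ with $0\leq f(p^k)\leq k+1$.

For $|t|\leq1$ we may take $f(n)=(r_2(n)/4)^t$ if $n\in\cN$, and $f(n)=0$ otherwise. Then $f(p)=2^t$ for $p\equiv1\pmod4$ and $f(p)=0$ for $p\equiv3\pmod4$. So \eqref{landau} and Mertens' theorem $\sum_{p\leq x,\;p\equiv1\,(4)}1/p=\frac12\log\log x+O(1)$ give
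\begin{equation}\label{moments}
\frac{1}{\#\cN(x)}\sum_{n\in\cN(x)}r_2(n)^t\ll(\log x)^{(2^t-1)/2},\qquad|t|\leq1.
\end{equation}

\section{An estimate for $m_q(\lambda_j)$}

Both theorems follow from one lemma.

\begin{lem}\label{main_lem}
Suppose $\ave{\Delta_j}_x\leq(\log x)^{\alpha+o(1)}$ for some $\alpha\in\R$. Then $\Lambda$ has a subsequence $\Lambda'$ of full density along which $\tilde n_j\sim\lambda_j$, $r_2(\tilde n_j)=(\log\lambda_j)^{\kappa+o(1)}$ and, for every fixed $q>\frac12$,
\begin{equation}\label{main_est}
0\leq m_q(\lambda_j)-r_2(\tilde n_j)\leq(\log\lambda_j)^{1/2-q(1-2\alpha)+o(1)}.
\end{equation}
\end{lem}

\begin{proof}
Fix $0<\epsilon<\frac12$ and recall the sum \eqref{S}. Let $\cN_\epsilon$ be the set of $m\in\cN$, $m\geq3$, such that, with $L=\log m$,
\begin{itemize}
\item[(i)] $S(m,s)\leq L^{1/2+\epsilon-s(1/2-\epsilon)}$ for all $s\geq1+\epsilon$;
\item[(ii)] $L^{\kappa-\epsilon}\leq r_2(m)\leq L^{\kappa+\epsilon}$.
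\end{itemize}
We show in section \ref{sec-density} that $\cN_\epsilon$ has full density. Granting this, so has
$$\Lambda_\epsilon=\{\lambda_j\mid\tilde n_j\in\cN_\epsilon,\ \Delta_j\leq(\log\tilde n_j)^{\alpha+\epsilon}\}.$$
Indeed, by \eqref{interlace} the map $j\mapsto\tilde n_j$ is at most two-to-one, and at most one $\lambda_j\leq x$ has $\tilde n_j>x$. Hence almost all $\lambda_j\leq x$ have $\tilde n_j\in\cN_\epsilon\cap(\sqrt x,x]$. By Markov's inequality, the proportion of these that violate the bound on $\Delta_j$ is $\ll\ave{\Delta_j}_x(\log x)^{-\alpha-\epsilon}=o(1)$.

Let $\lambda_j\in\Lambda_\epsilon$ and $L=\log\tilde n_j$. Every $n\in\cN$ satisfies
$$|n-\tilde n_j|\leq|n-\lambda_j|+\Delta_j\leq2|n-\lambda_j|.$$
So for $2q\geq1+\epsilon$, \eqref{mq} and (i) give
\begin{equation}\label{eps_est}
0\leq m_q(\lambda_j)-r_2(\tilde n_j)\leq(2\Delta_j)^{2q}S(\tilde n_j,2q)\leq4^qL^{1/2-q(1-2\alpha)+(4q+1)\epsilon}.
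\end{equation}

We let $\epsilon\to0$ by the usual diagonal argument. Put $E_k=\Lambda_{1/3}\cap\cdots\cap\Lambda_{1/k}$. Choose $x_3<x_4<\cdots\to\infty$ so that, for $x\geq x_k$, at most a proportion $1/k$ of the $\lambda_j\leq x$ lie outside $E_k$. Then
$$\Lambda'=\bigcup_{k\geq3}\{\lambda\in E_k\mid\lambda<x_{k+1}\}$$
has full density, and its elements beyond $x_k$ lie in $\Lambda_{1/k}$. Along $\Lambda'$ the bound on $\Delta_j$ gives $\tilde n_j\sim\lambda_j$, and the other assertions follow from (ii) and \eqref{eps_est}.
\end{proof}

\subsection{Proof that $\cN_\epsilon$ has full density}\label{sec-density}
By \eqref{landau}, it suffices to show that each of (i) and (ii) fails for only $o(x/\sqrt{\log x})$ elements $m\in\cN$ with $\sqrt x<m\leq x$. For these, $\frac12\log x\leq L\leq\log x$. Implied constants may depend on $\epsilon$.

\medskip
\emph{Property (i).} Put $R=(\log x)^{1/2-\epsilon}$ and consider the isolated eigenvalues
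$$\cI=\{m\in\cN(x)\mid |n-m|\geq R\ \text{for all}\ n\in\cN\setminus\{m\}\}.$$
The product in \eqref{rieger} is at most $\sum_{d\mid h}1/d$, whose sum over $h\leq R$ is at most $R\sum_d d^{-2}$. Therefore
$$\#(\cN(x)\setminus\cI)\ll\frac{Rx}{\log x}=\frac{x}{(\log x)^{1/2+\epsilon}},$$
and we may restrict attention to $m\in\cI$.

Fix any $n\in\cN$. Two distinct points of $\cI\cup\{n\}$ are at least $R$ apart, because one of them is isolated. Thus the $k$th point of $\cI$ on either side of $n$ is at distance at least $kR$ from $n$, and
\begin{equation}\label{spaced}
\sum_{m\in\cI\setminus\{n\}}\Big(\frac{R}{|n-m|}\Big)^{1+\epsilon}\leq2\sum_{k\geq1}\frac{1}{k^{1+\epsilon}}\ll1.
\end{equation}
Now sum
$$F(m)=\sum_{n\in\cN\setminus\{m\}}r_2(n)\Big(\frac{R}{|n-m|}\Big)^{1+\epsilon}$$
over $m\in\cI$ and interchange the summations. Using \eqref{spaced} for $n\leq2x$, and $|n-m|\geq n/2$ for $n>2x$, we find from \eqref{gauss} that
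\begin{equation}\label{mean}
\sum_{m\in\cI}F(m)\ll\sum_{n\leq2x}r_2(n)+xR^{1+\epsilon}\sum_{n>2x}\frac{r_2(n)}{n^{1+\epsilon}}
\ll x+x^{1-\epsilon}R^{1+\epsilon}\ll x.
\end{equation}
By Markov's inequality, $F(m)\leq L^{1/2+\epsilon}$ with $O(x/(\log x)^{1/2+\epsilon})$ exceptions. Since $R/|n-m|\leq1$, the remaining $m\in\cI$ satisfy
$$S(m,s)\leq R^{-s}F(m)\leq L^{1/2+\epsilon-s(1/2-\epsilon)}\qquad\text{for all }s\geq1+\epsilon.$$

\medskip
\emph{Property (ii).} This is the standard argument by exponential moments (cf.\ \cite[Chapter 0]{HT88}). If (ii) fails, then for $t=\epsilon$ or $t=-\epsilon$ we have
$$r_2(m)^t>L^{\kappa t+\epsilon^2}\gg(\log x)^{\kappa t+\epsilon^2}.$$
The inequality $e^y\leq1+y+y^2$ for $|y|\leq1$ gives $(2^t-1)/2\leq\kappa t+\epsilon^2/2$. By \eqref{moments} and Markov's inequality, such $m$ form a proportion $\ll(\log x)^{-\epsilon^2/2}$ of $\cN(x)$. \qed

\section{Proofs of Theorems \ref{multi_thm} and \ref{simple_thm}}\label{sec-proofs}

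All limits are taken along the subsequence $\Lambda'$ of Lemma \ref{main_lem}, which does not depend on $q$.

\subsection{Proof of Theorem \ref{multi_thm}}
The condition $q\geq(1-\log2)/(2-4\alpha)$ says exactly that $\frac12-q(1-2\alpha)\leq\kappa$. So Lemma \ref{main_lem} and Proposition \ref{scaling} give
$$\frac{h_q(\lambda)}{\log\log\lambda}\to\kappa,\qquad
\frac{\log\log\lambda}{\log N}\to\frac1\alpha\left(1-\frac1{2q}\right).$$
Their product is \eqref{dq}. The same lemma with $q=1$ shows that
$$c=\limsup\frac{h_1(\lambda)}{\log\log\lambda}$$
satisfies \eqref{c}.\footnote{In \cite{KeU21} the constant is introduced as a lower limit. The upper limit is the one required, because $h_1$ has a positive coefficient in $H_q$ when $q>1$.} As $q>1$,
$$D_q(\Lambda')=\limsup\frac{qh_1(\lambda)-h_q(\lambda)}{(q-1)\log N}
=\frac1\alpha\left(1-\frac1{2q}\right)\frac{cq-\kappa}{q-1},$$
which is \eqref{Dq}. \qed

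\subsection{Proof of Theorem \ref{simple_thm}}
Apply Lemma \ref{main_lem} with $\alpha=-\frac12$. The exponent in \eqref{main_est} is then $\frac12-2q<0$. Hence $h_q(\lambda)\sim\kappa\log\log\lambda\sim\log N$ for every $q>\frac12$, including $q=1$, and therefore $H_q(\lambda)\sim\log N$ for $q\neq1$. \qed

\section{A remark on rigid quantizations}

This section is not needed for the theorems. To study the case $\alpha=\frac12$, \cite[Lemma 6.1]{KeU21} assumes an asymptotic of Sathe--Selberg type. It deduces, for $q>\frac32$, that $S(m,2q)\leq(\log m)^{-q+\kappa\,2^{1/(q-1/2)}+o(1)}$ for almost all $m$. Since $q(2^{1/(2q)}-1)<\kappa\,2^{1/(2q)}$, the following unconditional bound is stronger.

\begin{lem}\label{refined}
Let $q>\frac12$ and $\delta>0$. For all $m$ in a subset of $\cN$ of full density,
$$S(m,2q)\leq(\log m)^{-q+q(2^{1/(2q)}-1)+\delta}.$$
\end{lem}

\begin{proof}
Keep the notation of section \ref{sec-density}, with $\epsilon$ so small that $t=(1+\epsilon)/(2q)\leq1$. Define $F_t$ like $F$, with $r_2(n)^t$ in place of $r_2(n)$. We repeat \eqref{mean}, using \eqref{moments} for $n\leq2x$ and $r_2(n)^t\leq r_2(n)$ for $n>2x$, and obtain
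$$\sum_{m\in\cI}F_t(m)\ll\#\cN(x)\,(\log x)^{(2^t-1)/2}.$$
So $F_t(m)\leq L^{(2^t-1)/2+\epsilon}$ for almost all $m\in\cI$. Since $\sum a_n\leq(\sum a_n^t)^{1/t}$ for $a_n\geq0$, these $m$ satisfy
$$S(m,2q)\leq R^{-2q}F_t(m)^{1/t}\leq L^{-q+2q\epsilon+(2^t-1+2\epsilon)/(2t)}.$$
The exponent tends to $-q+q(2^{1/(2q)}-1)$ as $\epsilon\to0$.
\end{proof}

If the case $q=1$, $\delta=\epsilon$ is added to the definition of $\cN_\epsilon$, then $2\alpha-\frac12$ in \eqref{c} becomes $2\alpha+\sqrt2-2$. Thus one may take $c=\frac12\log2$ whenever $\alpha\leq\frac12(2-\sqrt2+\kappa)=0.466\ldots$.

\section{Proof of Proposition \ref{scaling}}\label{sec-scaling}

Substituting $u=n-t$ in each term of the mean tail gives
$$\ave{\tau_q}_\lambda=\int_{|u|\geq G}\frac{w(u)}{|u|^{2q}}\,du,\qquad
w(u)=\frac1\lambda\sum_{\lambda+u\leq n\leq2\lambda+u}r_2(n).$$
Let $\lambda\geq1$. By \eqref{gauss}, $w(u)=\pi+O(\sqrt{\lambda+|u|}/\lambda)$ for $u\geq-\lambda$, and $w(u)=O(1)$ for $u<-\lambda$. In both cases $w(u)=\pi+O(\sqrt{(1+|u|)/\lambda})$. Integrating, we recover the asymptotic of \cite[Proposition 2.5]{KeU21} for $q>1$, uniformly in $G>0$:
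\begin{equation}\label{tail}
\ave{\tau_q}_\lambda=\frac{2\pi}{2q-1}\,G^{1-2q}\left(1+O_q\Big(\sqrt{(1+G)/\lambda}\Big)\right).
\end{equation}

The left side of \eqref{G} is continuous and non-increasing in $G$. For large $\lambda$, by \eqref{tail} and \eqref{strong}, it tends to infinity as $G\to0$ and is less than $1$ at $G=\sqrt\lambda$. So solutions exist, and all of them are less than $\sqrt\lambda$. For any solution, \eqref{tail} now yields
$$G^{2q-1}\sim\frac{2\pi}{2q-1}\ave{\Delta_j}_\lambda^{2q}=(\log\lambda)^{2q\alpha+o(1)}.$$
Since $N=2\pi G$, the proposition follows on taking logarithms. \qed

\end{document}
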